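\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel,enumitem,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\m}{\mathsf{m}}
\newcommand{\Geo}{\mathsf{Geo}}
\newcommand{\restr}{\mathsf{restr}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\uND}{\mathsf{(uND)}}
\newcommand{\NP}{\mathsf{(NP)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Transport maps and nearest points]{Transport maps, nearest points and essentially non-branching spaces}
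\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kell (\emph{Adv.\ Math.} 2017) showed that for a qualitatively non-degenerate measure the $p$-essentially non-branching property is equivalent to existence and uniqueness of $p$-optimal maps with absolutely continuous interpolations. We remove the threshold $\frac12$ from his hypothesis: a local contraction estimate at a single time with any positive constant suffices. Under this weaker hypothesis the essentially non-branching property does not depend on $p$, is equivalent to almost everywhere uniqueness of nearest points in compact sets, and gives optimal maps for every strictly convex increasing function of the distance. We also strengthen the measure rigidity theorem.

Finally we show that uniformity cannot be dropped altogether: there is a compact non-branching space in which quadratic interpolation preserves absolute continuity and yet optimal maps may fail to exist.
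\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorems of Brenier \cite{Brenier} and McCann \cite{McCann} say that in Euclidean space and on Riemannian manifolds an optimal coupling with absolutely continuous first marginal is induced by a map. On a metric measure space $(M,d,\m)$ differentiability can be replaced by a volume argument due to Gigli \cite{Gigli}. If a set $A$ is transported in two different ways, and each transport keeps more than half of the measure of $A$ for a short time, then the two must overlap, so geodesics branch. For the cost $d^2$ and under curvature assumptions this was extended to essentially non-branching spaces by Rajala--Sturm \cite{RS}, Gigli--Rajala--Sturm \cite{GRS} and Cavalletti--Mondino \cite{CM}. A different approach, based on quantitative forms of non-branching, is taken by Ambrosio--Rajala \cite{AR} and Li--Magnabosco--Schultz \cite{LMS}.

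Cavalletti--Huesmann \cite{CH} isolated what the volume argument needs. Let $A_{t,y}$ be the set of points $\gamma_t$ on geodesics with $\gamma_0\in A$ and $\gamma_1=y$. The measure is \emph{qualitatively non-degenerate} if on each ball
\[
\m(A_{t,y})\ge f(t)\,\m(A),\qquad\text{where } f>0\text{ and }\limsup_{t\to0}f(t)>\tfrac12 .
\]
In non-branching spaces they deduced existence of maps for all costs $h(d)$ with $h$ strictly convex and non-decreasing. Kell \cite{Kell} proved that for such a measure and a fixed $p\in(1,\infty)$ the space is $p$-essentially non-branching if and only if $d^p$-optimal dynamical couplings with absolutely continuous initial measure are unique, are induced by maps and have absolutely continuous interpolations.

Two restrictions remain in this theorem. One is the number $\frac12$, on which the overlap argument rests. The other is that hypothesis and conclusion refer to the same cost. The difficulty of changing the cost is pointed out in \cite[Section 4]{CH} and \cite[Section 5]{Kell}. It also appears in the theorem of Akdemir--Cavalletti--Colinet--McCann--Santarcangelo \cite{ACCMS} that $\CD_p(K,N)$ implies $\CD_q(K,N)$, which assumes essential non-branching for both exponents.

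We remove both restrictions. Say that $\m$ satisfies $\uND$ if near each point $\m(A_{\tau,y})\ge\kappa\,\m(A)$ holds for \emph{one} $\tau\in(0,1)$ and \emph{some} $\kappa>0$ (Definition \ref{def:und}).

\begin{thm*}[Main Theorem]
Let $(M,d,\m)$ be a geodesic metric measure space satisfying $\uND$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $(M,d,\m)$ is $p$-essentially non-branching for some $p\in(1,\infty)$.
\item $(M,d,\m)$ is $p$-essentially non-branching for all $p\in(1,\infty)$.
\item For every non-empty compact $Y\subset M$, $\m$-almost every point has a unique nearest point in $Y$.
\item Let $h:[0,\infty)\to[0,\infty)$ be strictly convex and non-decreasing, and let $\mu_0\ll\m$ and $\mu_1$ be probability measures with finite transport cost for $h(d)$. Then there is exactly one optimal dynamical coupling $\sigma$ between them. It has the form $\sigma=S_*\mu_0$, where $S(x)$ is a geodesic starting at $x$, and $(e_t)_*\sigma\ll\m$ for all $t\in[0,1)$.
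\end{enumerate}
\end{thm*}

In particular, (iv) holds in every essentially non-branching $\MCP(K,N)$-space with fully supported measure. Since $\CD_p(K,N)$ implies $\MCP(K,N)$ and hence qualitative non-degeneracy \cite[Section 2.2]{ACCMS}, the assumption on the second exponent in \cite[Theorem 1.1]{ACCMS} is automatically satisfied.

\begin{cor*}
Let $\m$ be a probability measure of full support, $K\in\R$ and $N\in(1,\infty)$. If $(M,d,\m)$ is a $p$-essentially non-branching $\CD_p(K,N)$-space for one $p\in(1,\infty)$, then it is so for all $p\in(1,\infty)$.
\end{cor*}

The proof has three steps.
\begin{itemize}[label=--]
\item The contraction estimate extends to all targets, times and costs (Proposition \ref{prop:global}). This step adapts arguments of \cite{CH} and \cite{Kell}.
\item In place of pushing $A$ forward until two copies overlap, we prolong the transport \emph{backwards} from a density point of $A$ (Proposition \ref{prop:back}). Any positive constant is enough for this. The idea is that of touching a function from below by paraboloids and estimating the contact set, as in Cabr\'e \cite{Cabre} and Savin \cite{Savin}.
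\item If a transport for some cost splits mass, then two applications of Fubini's theorem give a single sublevel set of a potential which violates (iii) (Theorem \ref{thm:unique}).
\end{itemize}

Kell also proved that two $p$-essentially non-branching, qualitatively non-degenerate measures on the same space have the same null sets, extending a result of Cavalletti--Mondino \cite{CMrig}. It suffices to know that one of the two is essentially non-branching.

\begin{thm*}[Measure Rigidity]
Let $\m_1$ and $\m_2$ satisfy $\uND$ on $(M,d)$. If $\m_1$ is $p$-essentially non-branching for some $p$, then $\m_1$ and $\m_2$ are mutually absolutely continuous.
\end{thm*}

One would like to drop the constant $\kappa$ as well and assume only that $\m(A)>0$ implies $\m(A_{t,y})>0$. Failing that, one would like to assume only the absolute continuity of interpolations, which is necessary for (iv). Both statements are false, even in non-branching spaces.

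\begin{thm*}[see Theorem \ref{thm:example}]
There is a compact non-branching geodesic metric measure space in which all $d^2$-optimal interpolations starting from an absolutely continuous measure are absolutely continuous for $t<1$, and in which two absolutely continuous probability measures admit no $d^2$-optimal map.
\end{thm*}

The construction in Section \ref{sec:example} does not depend on Sections \ref{sec:bounds}--\ref{sec:rigid}.

\section{Preliminaries}

Throughout, $(M,d)$ is a complete separable geodesic space and $\m$ is a non-zero Borel measure, finite on bounded sets. We write $\Geo$ for the space of constant speed minimizing geodesics $\gamma:[0,1]\to M$, $e_t(\gamma)=\gamma_t$, and $\restr_{s,t}\gamma$ for the reparametrized restriction to $[s,t]$. The point $\gamma_t$ is a \emph{$t$-midpoint} of $\gamma_0$ and $\gamma_1$. Standard facts on optimal transport are taken from \cite[Chapters 4, 5 and 7]{Villani}.

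\subsection*{Costs and potentials}

A \emph{cost function} is a strictly convex non-decreasing $h:[0,\infty)\to[0,\infty)$. It is continuous and unbounded, and its right derivative $h'$ is strictly increasing and positive on $(0,\infty)$. A probability measure $\sigma$ on $\Geo$ is an \emph{optimal dynamical coupling} if $(e_0,e_1)_*\sigma$ is optimal for $h(d)$. For $h(r)=r^p$ we say \emph{$p$-optimal}. Put $c_t(x,y)=t\,h(d(x,y)/t)$ for $t>0$. The triangle inequality and strict convexity give
\begin{equation}\label{eq:triangle}
c_{s+t}(x,y)\le c_s(x,z)+c_t(z,y),
\end{equation}
with equality exactly when $z$ is an $\frac{s}{s+t}$-midpoint of $x$ and $y$. The following consequence is well known.

\begin{lem}\label{lem:cross}
Let $\gamma,\eta\in\Geo$ satisfy $c_1(\gamma_0,\gamma_1)+c_1(\eta_0,\eta_1)\le c_1(\gamma_0,\eta_1)+c_1(\eta_0,\gamma_1)$. If $\gamma_t=\eta_t$ for some $t\in(0,1)$, then the four distances occurring here are equal. In particular $\gamma|_{[0,t]}$ followed by $\eta|_{[t,1]}$ is a geodesic.
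\end{lem}
\begin{proof}
By \eqref{eq:triangle} with $z=\gamma_t$ the right side is at most the left side. So equality holds and $z$ is a $t$-midpoint of all four pairs.
\end{proof}

Suppose $M$ is proper. A \emph{datum} $(h,Y,\psi)$ consists of a cost function, a non-empty compact set $Y\subset M$ and a continuous $\psi:Y\to\R$. For $0<s<t$ define
\begin{align*}
u_t(x)&=\min_{y\in Y}\,\{c_t(x,y)+\psi(y)\},\\
P_t(x)&=\{y\in Y\,|\,u_t(x)=c_t(x,y)+\psi(y)\},\\
\Phi_{t,s}(x)&=\{z\in M\,|\,u_t(x)=c_{t-s}(x,z)+u_s(z)\}.
\end{align*}
The function $u$ is continuous in $(t,x)$, and $\Phi_{t,s}(A)=\bigcup_{x\in A}\Phi_{t,s}(x)$ is compact if $A$ is. For $\psi=0$ the set $P_t(x)$ consists of the nearest points to $x$ in $Y$. From \eqref{eq:triangle} and its equality case we get:
\begin{enumerate}[label=(H\arabic*)]
\item $u_t(x)=\min_z\{c_{t-s}(x,z)+u_s(z)\}$, and $\Phi_{t,s}(x)$ is the set of $(1-\frac st)$-midpoints of $x$ and points of $P_t(x)$.
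\item If $z\in\Phi_{t,s}(x)$, then \emph{every} $y\in P_s(z)$ lies in $P_t(x)$, and $z$ is a $(1-\frac st)$-midpoint of $x$ and $y$.
\item $\Phi_{s,r}(\Phi_{t,s}(x))\subset\Phi_{t,r}(x)$ for $0<r<s<t$.
\end{enumerate}
Replacing $h$ by $t\,h(\cdot/t)$ rescales time, so we may always normalize $t=1$. The graph of $P_1$ is $c_1$-cyclically monotone. Conversely, every $c_1$-cyclically monotone subset of $Y\times Y$ lies in the graph of $P_1$ for some $\psi$, see the proof of \cite[Theorem 5.10]{Villani}. Using a countable base of $Y$ we also see:
\begin{enumerate}[label=(H\arabic*),start=4]
\item If $P_1$ is not single-valued almost everywhere, there are disjoint compact sets $Y^1,Y^2\subset Y$ and a compact $K$ with $\m(K)>0$ such that $P_1(x)$ meets both $Y^1$ and $Y^2$ for all $x\in K$.
\end{enumerate}

\subsection*{A marriage lemma}

To pass from sets to measures we use a form of the Hall--Strassen theorem \cite{Strassen}.

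\begin{lem}\label{lem:hall}
Let $Z$ be a compact metric space, $\alpha,\beta:Z\to M$ continuous and $\kappa>0$. Assume $\m(\beta(\alpha^{-1}A))\ge\kappa\,\m(A)$ for all compact $A\subset\alpha(Z)$. Then there is a measure $\sigma$ on $Z$ with $\alpha_*\sigma=\m|_{\alpha(Z)}$ and $\beta_*\sigma\le\kappa^{-1}\m$. Consequently each finite $\mu\ll\m|_{\alpha(Z)}$ equals $\alpha_*\sigma'$ for some $\sigma'$ with $\beta_*\sigma'\ll\m$.
\end{lem}
\begin{proof}
The measures $\sigma$ with $\alpha_*\sigma=\m|_{\alpha(Z)}$ form a weakly compact convex set. Let $f\ge0$ be continuous on $\beta(Z)$ and put $g(x)=\min_{\alpha^{-1}(x)}f\circ\beta$. The hypothesis and inner regularity give $\kappa\,\m(\{g>a\})\le\m(\{f>a\})$ for all $a$. A measurable selection of minimizers therefore shows
\[
\min_\sigma\int f\circ\beta\,d\sigma=\int_{\alpha(Z)}g\,d\m\le\kappa^{-1}\int_{\beta(Z)}f\,d\m .
\]
By the minimax theorem one $\sigma$ works for all $f$. For the last claim take $\sigma'=(\frac{d\mu}{d\m}\circ\alpha)\,\sigma$.
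\end{proof}

\subsection*{Non-branching geodesics}

A set of geodesics is \emph{non-branching} if no two distinct members agree on a non-trivial initial or final interval. The space is \emph{non-branching} if $\Geo$ is. It is \emph{$p$-essentially non-branching} if each $p$-optimal dynamical coupling between absolutely continuous measures with finite $p$-th moments is concentrated on a non-branching set. The next lemma is contained in \cite[Section 2 and Appendix]{Kell}; we recall the argument.

\begin{lem}\label{lem:overlap}
Let the space be $p$-essentially non-branching and $0<t<s<1$. Let $\sigma^1,\sigma^2$ be finite measures on $\Geo$ such that $(e_0,e_1)_*(\sigma^1+\sigma^2)$ is concentrated on a bounded $d^p$-cyclically monotone set. If $(e_0)_*\sigma^i,(e_s)_*\sigma^i\ll\m$ for $i=1,2$ and $(e_s)_*\sigma^1\perp(e_s)_*\sigma^2$, then $(e_t)_*\sigma^1\perp(e_t)_*\sigma^2$.
\end{lem}
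\begin{proof}
After normalization, the restriction of $\sigma^1+\sigma^2$ to the time interval $[0,s]$ is $p$-optimal between absolutely continuous measures. Condition it on $\gamma_t$ and recombine the parts before and after time $t$ independently. By Lemma \ref{lem:cross} this gives a dynamical coupling with the same marginals and cost, which is thus concentrated on a non-branching set. By Fubini's theorem the conditional law of $\gamma|_{[t,s]}$ is almost surely a Dirac measure. Hence there is one measurable map $F$ with $(e_s)_*\sigma^i=F_*(e_t)_*\sigma^i$ for $i=1,2$, and the claim follows.
\end{proof}

\section{Interpolation bounds for non-degenerate measures}\label{sec:bounds}

\begin{defn}[locally uniformly non-degenerate]\label{def:und}
The measure $\m$ satisfies $\uND$ if for each $o\in M$ there are $R>0$ and $\tau,\kappa\in(0,1)$ such that
\[
\m(A_{\tau,y})\ge\kappa\,\m(A)\qquad\text{for all compact }A\subset B_R(o)\text{ and all }y\in B_R(o).
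\]
It satisfies $\NP$ if statement (iii) of the Main Theorem holds.
\end{defn}

\begin{rem*}
Unlike qualitative non-degeneracy, $\uND$ is preserved when $\m$ is multiplied by a measurable function locally bounded away from $0$ and $\infty$. For instance, the measure on $\R$ with density $1$ on the negative and $3$ on the positive half-line satisfies $\uND$, but forces $f(t)\le\frac13$ on balls around $0$.
\end{rem*}

\begin{lem}\label{lem:doubling}
Under $\uND$ the measure has full support and is locally doubling, and $M$ is proper.
\end{lem}
\begin{proof}
For $y\in B_{R/2}(o)$ and $r\le R/2$ we have $\m(B_{(1-\tau)r}(y))\ge\kappa\,\m(B_r(y))$. Iteration gives local doubling. It also shows that $o\in\supp\m$ implies $B_{R/2}(o)\subset\supp\m$, so $\supp\m=M$ by connectedness. Thus small balls are totally bounded, and $M$ is proper by the Hopf--Rinow theorem.
\end{proof}

In particular the Lebesgue density theorem holds \cite{Heinonen}. With doubling it says that for a Borel set $K$, almost every $x_0\in K$ and every $L\ge1$,
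\begin{equation}\label{eq:density}
\m(\bar B_{L\epsilon}(x_0)\setminus K)=o\big(\m(\bar B_\epsilon(x_0))\big)\qquad\text{as }\epsilon\to0.
\end{equation}

For the rest of this section we assume:
\begin{equation}\tag{$*$}\label{eq:standing}
\text{$\uND$ holds, and so does (i) or (iii) of the Main Theorem.}
\end{equation}
In the next lemma the approximation by finite targets is from \cite[Proposition 4.3]{CH}, and the use of equidistant sets is from \cite[Section 5]{Kell}.

\begin{lem}\label{lem:local}
Let $o,R,\tau,\kappa$ be as in Definition \ref{def:und}. For each datum with $Y\subset\bar B_{R/4}(o)$, each compact $A\subset\bar B_{R/4}(o)$ and each $t>0$,
\[
\m(\Phi_{t,(1-\tau)t}(A))\ge\kappa\,\m(A).
\]
\end{lem}
\begin{proof}
Let $t=1$. Suppose first that $Y=\{y_1,\dots,y_n\}$ and put $A^i=\{x\in A\,|\,y_i\in P_1(x)\}$. Lemma \ref{lem:hall} gives measures $\sigma^i$ on the geodesics from $A^i$ to $y_i$ with $(e_0)_*\sigma^i=\m|_{A^i}$ and $\nu^i:=(e_\tau)_*\sigma^i\le\kappa^{-1}\m$. It suffices to show $\nu^i\perp\nu^j$ for $i\ne j$. Indeed, then $\sum\nu^i\le\kappa^{-1}\m$, and this sum has mass at least $\m(A)$ and is concentrated on $\Phi_{1,1-\tau}(A)$.

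We only need to compare $\nu^i$ and $\nu^j$ on the compact set $N=A^i_{\tau,y_i}\cap A^j_{\tau,y_j}$. So restrict $\sigma^i$ and $\sigma^j$ to $\{\gamma_\tau\in N\}$. By Lemma \ref{lem:cross} the remaining geodesics start in
\[
E=\{x\in A\,|\,d(x,y_i)=d(x,y_j)\}.
\]
Under (iii) this set is null and we are done. Assume (i). Contraction towards $y_i$ preserves $\bar B_{R/2}(y_i)\subset B_R(o)$, which contains $N$. Hence $\m(A'_{r,y_i})\ge\kappa^k\m(A')$ for compact $A'\subset N$ and $r=1-(1-\tau)^k$. By Lemma \ref{lem:hall} and gluing at time $\tau$, we can change $\sigma^i$ after time $\tau$, keeping the endpoint $y_i$, so that its marginal at time $s=1-(1-\tau)^{k+1}$ is absolutely continuous. Do the same for $\sigma^j$. For large $k$ these two marginals have disjoint supports. Since $E\times\{y_i,y_j\}$ is $d^p$-cyclically monotone, Lemma \ref{lem:overlap} gives $\nu^i|_N\perp\nu^j|_N$.

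For general $Y$ take increasing finite subsets with dense union, and let $u^{(n)}$, $\Phi^{(n)}$ belong to the restricted data. Then $u_1^{(n)}\to u_1$ uniformly on $A$. By (H1) and compactness, each neighborhood of the compact set $\Phi_{1,1-\tau}(A)$ contains $\Phi^{(n)}_{1,1-\tau}(A)$ for large $n$. The estimate follows by outer regularity.
\end{proof}

\begin{prop}\label{prop:global}
For each closed ball $\Omega$ and $\delta\in(0,1)$ there is $\kappa'>0$ such that
\[
\m(\Phi_{t,s}(A))\ge\kappa'\,\m(A)
\]
for all data with $Y\subset\Omega$, all compact $A\subset\Omega$ and all $\delta t\le s<t$.
\end{prop}
\begin{proof}
Let $t=1$. Let $\Omega'$ be a closed ball containing all geodesics with endpoints in $\Omega$, and $L=1+\diam\Omega'$. Cover $\Omega'$ by balls $\bar B_{R_i/8}(o_i)$, $i=1,\dots,n$, where $R_i,\tau_i,\kappa_i$ are the constants at $o_i$. Denote their minima by $R_*,\tau_*,\kappa_*$ and put $\epsilon_0=\delta\tau_*\min\{\frac12,\frac{R_*}{8L}\}$. We claim that
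\begin{equation}\label{eq:step}
\m(\Phi_{r,r-\epsilon}(A'))\ge\frac{\kappa_*}{n}\,\m(A')
\end{equation}
for $r\in[\delta,1]$, $0<\epsilon\le\epsilon_0$ and compact $A'\subset\Omega'$.

Choose $i$ such that $A''=A'\cap\bar B_{R_i/8}(o_i)$ has measure at least $\m(A')/n$, and put $\theta=\epsilon/\tau_i\le r/2$. By (H1) the set $Y'=\Phi_{r,r-\theta}(A'')$ lies within distance $L\theta/r\le R_i/8$ of $A''$. Apply Lemma \ref{lem:local} at time $\theta$ to the datum $(h,Y',u_{r-\theta}|_{Y'})$, whose set of minimizers at $x\in A''$ is $\Phi_{r,r-\theta}(x)$. It shows that the $\tau_i$-midpoints $z$ of pairs $x\in A''$, $y\in\Phi_{r,r-\theta}(x)$ fill a set of measure at least $\kappa_i\m(A'')$. Each such $z$ satisfies
\[
u_r(x)=c_\epsilon(x,z)+c_{\theta-\epsilon}(z,y)+u_{r-\theta}(y)\ge c_\epsilon(x,z)+u_{r-\epsilon}(z),
\]
so $z\in\Phi_{r,r-\epsilon}(x)$. This proves \eqref{eq:step}.

Now divide $[s,1]$ into $k=\lceil1/\epsilon_0\rceil$ equal steps. By (H1) and (H3) the successive images of $A$ stay in $\Omega'$ and the last lies in $\Phi_{1,s}(A)$. So $\kappa'=(\kappa_*/n)^k$ works.
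\end{proof}

\section{Existence of transport maps}

\subsection*{Prolonging a transport backwards}

\begin{prop}\label{prop:back}
Assume \eqref{eq:standing}. Fix a datum and a compact set $K$ with $\m(K)>0$. There is a closed ball $\Omega\supset Y$ such that for every sufficiently small $\epsilon>0$ the set
\[
\{(w,x)\in\Omega\times K\,|\,x\in\Phi_{1+\epsilon,1}(w)\}
\]
carries a non-zero finite measure with both marginals absolutely continuous.
\end{prop}
\begin{proof}
Choose $x_0\in K$ satisfying \eqref{eq:density} and a closed ball $\Omega\supset Y\cup\bar B_1(x_0)$. Put $L=1+\diam\Omega$ and take $\kappa'$ from Proposition \ref{prop:global} with $\delta=\frac12$. For $\epsilon\le1$, Lemma \ref{lem:hall} gives a measure on $\{(w,x)\,|\,w\in\bar B_\epsilon(x_0),\ x\in\Phi_{1+\epsilon,1}(w)\}$ with first marginal $\m|_{\bar B_\epsilon(x_0)}$ and second marginal $\nu\le\m/\kappa'$. By (H1), $\nu$ is concentrated on $\bar B_{L\epsilon}(x_0)$. Therefore
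\[
\nu(K)\ge\m(\bar B_\epsilon(x_0))-\frac1{\kappa'}\,\m(\bar B_{L\epsilon}(x_0)\setminus K),
\]
which is positive for all small $\epsilon$. Restrict the measure to $\{x\in K\}$.
\end{proof}

\begin{prop}\label{prop:np}
Assume $\uND$. If the space is $p$-essentially non-branching for some $p$, then $\NP$ holds.
\end{prop}
\begin{proof}
Suppose $\NP$ fails for $Y$. Use the datum $(r^p,Y,0)$ and take $K,Y^1,Y^2$ from (H4). Let $\pi$ be a measure given by Proposition \ref{prop:back} for some $\epsilon$, and let $\nu\ne0$ be its second marginal. Choose $s<1$ so close to $1$ that the compact sets of $s$-midpoints between $K$ and $Y^1$ and between $K$ and $Y^2$ are disjoint.

For $x\in K$ the nearest points in $Y^i$ are nearest points in $Y$. So Proposition \ref{prop:global} for $(r^p,Y^i,0)$ and Lemma \ref{lem:hall} give a measure on geodesics with $\gamma_1\in P_1(\gamma_0)\cap Y^i$ whose marginal is $\nu$ at time $0$ and absolutely continuous at time $s$. Lift $\pi$ to geodesics parametrized by $[-\epsilon,0]$ and glue it at time $0$ to each of these two measures. By (H2) we obtain two measures on constant speed geodesics $[-\epsilon,1]\to M$, each of which ends at a nearest point in $Y$ of its starting point. Such pairs of endpoints form a $d^p$-cyclically monotone set. The two measures have absolutely continuous marginals at times $-\epsilon$ and $s$, mutually singular marginals at time $s$, and the same marginal $\nu$ at time $0$. This contradicts Lemma \ref{lem:overlap}.
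\end{proof}

\subsection*{From nearest points to general costs}

\begin{thm}\label{thm:unique}
Assume $\uND$ and $\NP$. For every datum and every $t>0$, the set $P_t(x)$ is a single point for almost every $x$.
\end{thm}
\begin{proof}
Suppose this fails for $P_1$. Take $K,Y^1,Y^2$ from (H4) and $\Omega$ from Proposition \ref{prop:back}. Put $\delta=d(Y^1,Y^2)>0$ and fix $s\in(0,1)$ with $2s\diam\Omega<\delta$. Let $Z$ be the compact set of all
\[
(w,t,y^1,y^2)\in\Omega\times[1,2]\times Y^1\times Y^2
\]
with $y^1,y^2\in P_t(w)$ and $d(w,y^1)=d(w,y^2)$. On $Z$ define the continuous functions
\[
\lambda=d(w,y^i)\ge\delta/2,\qquad a=u_t(w)-(t-s)h(\lambda/t)=\psi(y^i)+s\,h(\lambda/t).
\]

\textsc{Step 1}: \emph{The pairs $(w,t)$ coming from $Z$ have positive $\m\otimes\mathcal L^1$-measure.}
If $\Phi_{1+\epsilon,1}(w)$ contains a point $x\in K$, then by (H2) all points of $P_1(x)$ lie in $P_{1+\epsilon}(w)$ and have the same distance $\frac{1+\epsilon}{\epsilon}d(w,x)$ from $w$. By Proposition \ref{prop:back}, for every small $\epsilon$ this happens for a set of $w\in\Omega$ of positive measure.

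\textsc{Step 2}: \emph{The pairs $(w,a)$ coming from $Z$ have positive $\m\otimes\mathcal L^1$-measure.}
Take two elements of $Z$ with the same $w$ and times $t<t'$. Let $y,y'$ be their third components and $\lambda,a$ and $\lambda',a'$ the associated values. Minimality gives
\begin{equation}\label{eq:two}
t\,h(\lambda/t)-t\,h(\lambda'/t)\le\psi(y')-\psi(y)\le t'h(\lambda/t')-t'h(\lambda'/t').
\end{equation}
Thus $\int_{\lambda'}^{\lambda}\big(h'(\xi/t)-h'(\xi/t')\big)\,d\xi\le0$. The integrand is positive, so $\lambda\le\lambda'$. With the second inequality in \eqref{eq:two} this yields
\[
a'\le\psi(y)+t'h(\lambda/t')-(t'-s)h(\lambda'/t')\le\psi(y)+s\,h(\lambda/t').
\]
Therefore
\[
a-a'\ge s\big(h(\lambda/t)-h(\lambda/t')\big)\ge\frac{s\delta}{8}\,h'(\delta/4)\,(t'-t).
\]
So for fixed $w$ the set of times $t$ that occur is a Lipschitz image of the set of values $a$ that occur. If the former has positive measure, so has the latter. The claim follows from Step 1 and Fubini's theorem.

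\textsc{Step 3}: \emph{If $(w,a)$ comes from $Z$, then $w$ has two nearest points in the compact set $F_a=\{u_s\le a\}$.}
Let $z^i$ be a $(1-\frac st)$-midpoint of $w$ and $y^i$. Since $d(z^i,y^i)<\delta/2$, we have $z^1\ne z^2$. By (H1), $u_s(z^i)=a$, and every $z\in F_a$ satisfies
\[
c_{t-s}(w,z)\ge u_t(w)-a=c_{t-s}(w,z^i).
\]
Hence $z^1$ and $z^2$ are both nearest points.

By Step 2 and Fubini's theorem there is one $a$ for which Step 3 applies to a set of $w$ of positive measure. This contradicts $\NP$.
\end{proof}

\begin{cor}\label{cor:flow}
Assume $\uND$ and $\NP$. Let $\Omega$ be a closed ball and fix a datum with $Y\subset\Omega$. For almost every $x\in\Omega$ there is exactly one geodesic $S(x)$ from $x$ to a point of $P_1(x)$. For $t\in(0,1)$,
\[
(e_t\circ S)_*(\m|_\Omega)\le C\m,
\]
where $C$ depends on $\Omega$ and $t$ but not on the datum.
\end{cor}
\begin{proof}
Let $\Omega'$ be as in the proof of Proposition \ref{prop:global}. For $x\in\Omega$ the set $\Phi_{1,s}(x)$ is the set of minimizers at time $1-s$ for the datum $(h,\Omega',u_s|_{\Omega'})$. By Theorem \ref{thm:unique}, for almost every $x$ it is a single point for all rational $s\in(0,1)$. This gives uniqueness of $S(x)$. The geodesics with $\gamma_0\in\Omega$ and $\gamma_1\in P_1(\gamma_0)$ form a compact set $Z$, so $S$ is measurable, and $S_*(\m|_\Omega)$ is the only measure on $Z$ with initial marginal $\m|_\Omega$. The bound now follows from Proposition \ref{prop:global} and Lemma \ref{lem:hall}.
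\end{proof}

\begin{proof}[Proof of the Main Theorem]
The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) is Proposition \ref{prop:np}.

Assume (iii), and let $h,\mu_0,\mu_1$ be as in (iv). Optimal dynamical couplings exist; let $\sigma$ be any of them. The support $\Gamma$ of $(e_0,e_1)_*\sigma$ is $c_1$-cyclically monotone. For each closed ball $\Omega$ the set $\Gamma\cap(\Omega\times\Omega)$ lies in the graph of $P_1$ for a datum $(h,\Omega,\psi)$. Exhaust $M$ by such balls. By Corollary \ref{cor:flow}, almost every $x$ is the starting point of at most one geodesic with endpoints in $\Gamma$, so $\sigma=S_*\mu_0$. The bound in that corollary shows that the part of $\sigma$ with endpoints in $\Omega$ is absolutely continuous at each time $t<1$. Hence so is $\sigma$. The average of two optimal dynamical couplings is optimal and thus also of the form $S_*\mu_0$, which forces the two to agree. This proves (iv).

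Assume (iv), and let $\sigma$ be $p$-optimal between absolutely continuous measures. Applying (iv) to $\sigma$ and to its time reversal, we find a set of full measure on which $e_0$ and $e_1$ are both injective. Such a set is non-branching, so (ii) holds.
\end{proof}

\section{Measure rigidity}\label{sec:rigid}

We build one measure that has bounded density with respect to both reference measures, and then look at a density point.

\begin{proof}[Proof of the Measure Rigidity Theorem]
Suppose $\m_i(N)>0=\m_j(N)$ for a Borel set $N$, where $\{i,j\}=\{1,2\}$. Choose $x_0$ at which \eqref{eq:density} holds for $N$ and $\m_i$. Let $R,\tau,\kappa$ be the constants of $\m_2$ at $x_0$, and let $B=\bar B_\epsilon(x_0)$ with $\epsilon<R$. The set $G$ of pairs joined by a unique geodesic is Borel. On $G$ let $I(x,y)$ be the $\tau$-midpoint of $y$ and $x$; this is a continuous map.

Apply Corollary \ref{cor:flow} to $\m_1$ with $\Omega=\bar B_R(x_0)$ and $Y=\{y\}$. For every $y\in B$ it shows that $(x,y)\in G$ for $\m_1$-almost all $x\in B$, and that $I(\cdot,y)_*(\m_1|_B)\le C\m_1$. By Fubini's theorem, for $\m_1$-almost every $x\in B$ we have $(x,y)\in G$ for $\m_2$-almost all $y\in B$. For such $x$ we get $I(x,\cdot)_*(\m_2|_B)\le\kappa^{-1}\m_2$, because a compact set $A\subset B$ mapped by $I(x,\cdot)$ into a set $E$ has $A_{\tau,x}\subset E$. So the probability measure
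\[
\nu=\frac{I_*(\m_1|_B\otimes\m_2|_B)}{\m_1(B)\,\m_2(B)}
\]
satisfies $\nu\le C'\m_k/\m_k(B)$ for $k=1,2$, with $C'$ independent of $\epsilon$. It is concentrated on $\bar B_{2\epsilon}(x_0)$, and $\nu(N)=0$ since $\m_j(N)=0$. Hence $\m_i(B)\le C'\m_i(\bar B_{2\epsilon}(x_0)\setminus N)$, contradicting \eqref{eq:density}.
\end{proof}

\section{Example of a non-branching space without transport maps}\label{sec:example}

\begin{thm}\label{thm:example}
There is a compact geodesic space $(M,d)$ with a finite measure $\m$ of full support such that:
\begin{enumerate}[label=(\alph*)]
\item $(M,d)$ is non-branching.
\item Every $2$-optimal dynamical coupling $\sigma$ with $(e_0)_*\sigma\ll\m$ has $(e_t)_*\sigma\ll\m$ for all $t\in[0,1)$.
\item There are probability measures $\mu_0,\mu_1\ll\m$ whose $2$-optimal coupling is unique and not induced by a map.
\end{enumerate}
\end{thm}

Property (b) is the strong interpolation property $\mathsf{(sIP)}_2$ of \cite{Kell}. With a Dirac measure as target it gives $\m(A_{t,y})>0$ whenever $\m(A)>0$.

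The space consists of a planar \emph{base} containing a Cantor set $K$ of positive area, and a tree of flat \emph{sheets} whose ends are glued to the points of $K$. Mass at $x\in K$ can leave through the base or along a ray up the tree. Thin \emph{tubes} from the sheets to the base provide shortcuts, so that this ray cannot be prolonged backwards through $x$. This is why no branching occurs.

We write $\DD(a,r)$ for closed discs in $\R^2$. Fix a smooth $f:[0,1]\to(0,1]$ with $f(\rho)\ge\rho$ which is constant near $0$ and equals $\rho$ near $1$. To insert a \emph{funnel} of radius $r$ at a point $a$ of a flat surface means to replace $\DD(a,r)$ by $[0,r]\times S^1$ with the metric $d\rho^2+r^2f(\rho/r)^2d\theta^2$. The new boundary circle is the \emph{mouth}; near it the funnel is a flat cylinder. The projection $(\rho,\theta)\mapsto a+\rho e^{i\theta}$ is $1$-Lipschitz, and the funnel has diameter at most $Cr$. From now on $C$ denotes constants that depend only on $f$.

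\subsection*{Tame sets of geodesics}

Call a Borel set $\mathcal C\subset\Geo$ \emph{tame} if (b) holds for all $\sigma$ concentrated on $\mathcal C$. Since optimality passes to restrictions, countable unions of tame sets are tame. Say that $\gamma$ is \emph{locally in} $\mathcal C$ if every $t\in[0,1)$ has a neighborhood $[s,s']$ in $[0,1]$, with $s,s'$ rational, such that $\restr_{s,s'}\gamma\in\mathcal C$.

\begin{lem}\label{lem:tame}
If $\mathcal C$ is tame, so is the set of geodesics that are locally in $\mathcal C$.
\end{lem}
\begin{proof}
Fix $t<1$. For each such geodesic there are rational intervals $[s_i,s_i']$, $i\le n$, on which it restricts to elements of $\mathcal C$, with $s_1=0$, $s_{i+1}\in[s_i,s_i')$ and $t\in[s_n,s_n')$. There are countably many such chains, so we may assume one chain serves $\sigma$-almost all geodesics. Absolute continuity then passes from $s_1$ to $s_2,\dots,s_n$ and to $t$.
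\end{proof}

Call $\gamma,\eta$ a \emph{monotone pair} if they satisfy the inequality of Lemma \ref{lem:cross} for the cost $d^2$. Any two geodesics in the support of a $2$-optimal dynamical coupling form such a pair. Mather's shortening lemma \cite[Corollary 8.2]{Villani} says that on a closed Riemannian manifold $N$ monotone pairs satisfy
\begin{equation}\label{eq:mather}
\max_s d(\gamma_s,\eta_s)\le\frac{C_N}{\min\{t,1-t\}}\,d(\gamma_t,\eta_t),\qquad t\in(0,1).
\end{equation}
Thus $\gamma_0$ is a Lipschitz function of $\gamma_t$, and a null set of positions at time $t$ comes from a null set of starting points. With Lemma \ref{lem:tame} this gives:
\begin{enumerate}[label=(T)]
\item Let $V$ be an open set which is locally isometric to convex domains in smooth surfaces, and on which $\m$ is equivalent to area. Then the geodesics contained in $V$ form a tame set.
\end{enumerate}

\subsection*{The base}

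Let $K$ be a compact set and $\DD(b_j,\bar r_j)$, $j\ge1$, pairwise disjoint discs missing $K$, all in the interior of $\DD(0,1)$. Assume $\sum\bar r_j\le1$ and that all accumulation points of $(b_j)$ lie in $K$. Given radii $0<r_j\le\bar r_j/2$, let $X_j$ be $\DD(0,1)$ with funnels of radii $r_1,\dots,r_j$ at $b_1,\dots,b_j$, and \emph{with all lengths multiplied by $2$}.

Let $X$ be the set obtained by inserting all funnels, and let $d_j$ be the distance of $X_j$ pulled back by the projection $X\to X_j$. Then $d_{j-1}\le d_j\le d_{j-1}+Cr_j$. So $d_j$ converges uniformly to a metric $d_X$, and $(X,d_X)$ is compact and geodesic. The set $X\setminus K$ is a smooth surface with convex boundary. The projection $D:X\to\R^2$ satisfies
\begin{equation}\label{eq:lower}
d_X(y,y')\ge2|Dy-Dy'| .
\end{equation}
We equip $X$ with the measure corresponding under $D$ to Lebesgue measure. The following is proved in the appendix.

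\begin{prop}\label{prop:base}
The radii $r_j$ can be chosen, below any prescribed positive bounds, so that $X$ is non-branching and the set of all its geodesics is tame.
\end{prop}

\subsection*{The tree}

For $x=(x_1,x_2)\in\R^2$ let $R_x=\{x+t(1,x_1)\,|\,t\ge0\}$. The point $x$ depends smoothly on the slope of $R_x$ and on any point $z\in R_x$, since $x_1$ is the slope and
\begin{equation}\label{eq:line}
x_2=z_2-x_1(z_1-x_1).
\end{equation}
In particular, the $x$ whose rays contain a given point form a null set.

Put $\ell_k=10^{-k}$. We construct a rooted tree with finitely many nodes on each level $k\ge0$. A node $v$ of level $k$ has a non-empty compact \emph{cell} $Q_v\subset\R^2$ with $\diam Q_v\le\ell_{k+3}$, a chosen point $x^v\in Q_v$, and a \emph{sheet} $\Sigma_v$, which is initially a copy of $\DD(x^v,2\ell_k)$. The natural map from the sheets to $\R^2$ is also called $D$. Let $L_v(i)$ be the vertical chord $\{z_1=x^v_1+i\ell_{k+1}\}$ of $\Sigma_v$. The cell $Q_o$ of the root is a nowhere dense compact subset of $\DD(0,\ell_5)$ of positive area.

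The sheets will be glued together and modified inside small closed \emph{reserved} sets. The \emph{flat part} consists of the interior points of the glued sheets outside the reserved sets; there $D$ is a local isometry. When level $k$ is reached, the following will hold for its nodes $v$, as it does for the root:
\begin{quote}
$\Sigma_v$ is unmodified to the left of $L_v(5)$, and for $x\in Q_v$ the initial segment of $R_x$ of length $1$ lifts under $D$ to a path in the flat part which starts at $x\in\Sigma_v$ and runs through the sheets of $v$ and its ancestors.
\end{quote}
We pass to level $k+1$ in four steps. Here $C_0$ is a large constant depending only on $f$, which exceeds the constants $C$ in the estimates below.

\smallskip
\textsc{Step 1}: \emph{Scales.} Choose $0<\rho_k\le\min\{\ell_{k+3},\rho_{k-1}\}$ so that the open $\rho_k$-neighborhoods $N_v$ of the cells of level $k$ miss all discs $\DD(b_j,\bar r_j)$ chosen so far. Then choose
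\[
0<\lambda_k\le\min\{\lambda_{k-1}/2,\ \ell_{2k+10},\ \rho_k/(4C_0)\}
\]
(with $\rho_{-1}=\lambda_{-1}=1$) so small that the following holds for all $v$ of level $k$.
\begin{enumerate}[label=(R)]
\item Let $x\in Q_v$ and $z^i\in L_v(i)$ for $i=1,3,4$. Suppose that $z^1$ is within $\lambda_k$ of $R_x$ and that, in planar distances,
\[
|x-z^1|+|z^1-z^3|+|z^3-z^4|\le|x-z^4|+C_0\lambda_k .
\]
Then the segment of length $\frac12$ from $z^3$ in the direction of $z^4$ makes an angle at most $\ell_k$ with $R_x$, and it lifts from $z^3$ to the flat part of the sheets of $v$ and its ancestors.
\end{enumerate}
This is possible by compactness: for $\lambda_k=0$ the hypotheses force $z^3,z^4\in R_x$, and the flat part is open. Later steps do not touch these lifts.

\textsc{Step 2}: \emph{Cells.} For each $v$ choose finitely many pairs $(a_j,b_j)\in L_v(2)\times(N_v\setminus Q_o)$ which are $\lambda_k$-dense in $L_v(2)\times N_v$. The $a_j$ are taken to be distinct interior points of the sheets, and all $b_j$ distinct. Divide $L_v(1)$ by finitely many points into intervals of length at most $\lambda_k$. Choose compact sets $Q_v'\subset Q_v$ whose rays miss these division points and the points $a_j\in\Sigma_v$, losing in total at most $2^{-k-2}$ times the area of $Q_o$. Each interval that is hit by a ray from $Q'_v$ defines a child $w$ of $v$, and $Q_w$ is the compact set of those $x\in Q_v'$ whose rays hit it.

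For $k\ge1$ the rays from $Q_w$ pass through two vertical intervals of length at most $\lambda_{k-1}$ at horizontal distance at least $\ell_{k+1}$. Their slopes thus differ by at most $2\ell_{k+7}$, and \eqref{eq:line} gives $\diam Q_w\le\ell_{k+4}$. For $k=0$ this bound is clear.

\textsc{Step 3}: \emph{Slits.} Inside the open interval of $w$ choose a closed \emph{slit} $I_w$ whose relative interior is hit by all rays from $Q_w$. Cut $\Sigma_v$ and $\Sigma_w$ along $I_w$ and glue them crosswise, so that a path crossing the slit changes sheets. In $\Sigma_w$ the slit lies to the right of $L_w(9)$. Near an endpoint $e$ of the slit there is a complex coordinate $\zeta$ with $D=e+\zeta^2$. Replace the metric $4|\zeta|^2|d\zeta|^2$ by the smooth metric $(4|\zeta|^2+\chi)|d\zeta|^2$, where $\chi\ge0$ is a bump function with $\chi(0)>0$. The supports of these bumps are reserved. We take the bumps so small that the supports are disjoint, miss the rays from $Q_v'$ and have diameters summing to at most $\lambda_k$.

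\textsc{Step 4}: \emph{Tubes.} For the new pairs choose radii $\bar r_j$ with sum at most $\lambda_k$ as follows. The discs $\DD(b_j,\bar r_j)$ are disjoint and lie in $N_v\setminus Q_o$. The discs of radius $\bar r_j$ about $a_j$ are disjoint, lie in the interior of $\Sigma_v$ and miss the rays from $Q_v'$; these are reserved. Given $r_j\le\bar r_j/2$, insert a funnel of radius $2r_j$ at $a_j$, regarded as part of the sheet. Attach to its mouth a flat cylinder of length $|a_j-b_j|$, the \emph{tube}, and call its free boundary circle $S_j$. Let $D$ be the projection on the funnel, and let it map the tube with unit speed along the segment from $a_j$ to $b_j$, collapsing each circle.

\smallskip
The inductive property now holds on level $k+1$. The set $K=\bigcap_k\bigcup_{v\text{ of level }k}Q_v$ is compact and has positive area. Its points correspond bijectively to the infinite branches of the tree. No choice depended on the $r_j$. We now fix them by Proposition \ref{prop:base}, so small that the compact set
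\[
K'=\{x\in K\,|\,R_x\text{ misses the interior of }\DD(b_j,r_j)\text{ for all }j\}
\]
has positive area.

The sheets and tubes form a smooth surface $U$ with convex boundary, and $D$ is $1$-Lipschitz for its length metric. Let $U_v$ be the union of the sheets and tubes of $v$ and its descendants. It meets the rest of $U$ only along the two banks of $I_v$, and it has diameter at most $C\ell_k$ if $v$ has level $k$. So the completion $\bar U$ is compact, and it adds one point for each infinite branch. We identify this point with its image under $D$, which is the corresponding point of $K$. We also identify $S_j$ with the mouth at $b_j$ in $X$, which has the same length. Then $Z=K\cup\bigcup_jS_j$ is a closed subset of both $\bar U$ and $X$.

Let $M$ be $\bar U$ and $X$ glued along $Z$, with the quotient metric $d$. Let $\m$ be the given measure on $X$ plus a positive multiple of area on each sheet and tube, the multiples being chosen so that $\m(M)<\infty$.

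\subsection*{Geodesics of the glued space}

Let $v$ have level $k$. Funnels of $X$ that meet $D^{-1}(N_v)$ have radius at most $\lambda_k$. Following a straight segment and going around the rims of the funnels it crosses, we obtain
\begin{equation}\label{eq:upper}
d_X(y,y')\le4|Dy-Dy'|+C\lambda_k\qquad\text{if }Dy,Dy'\in N_v .
\end{equation}

\begin{lem}\label{lem:convex}
$M$ is a compact geodesic space, $X$ is isometrically embedded, and every geodesic with endpoints in $X$ lies in $X$. The set $M\setminus K$ is a smooth surface with convex boundary, and $D:M\to\R^2$ is $1$-Lipschitz.
\end{lem}
\begin{proof}
Consider a path in $\bar U$ between $y,y'\in Z$. We claim that its length is at least $d_X(y,y')$, and strictly larger unless it lies in $Z$. If it meets no sheet, it is constant or lies in one tube, and projecting onto $S_j$ proves the claim. Otherwise let $v$ be a node of lowest level $k$ whose sheet it meets. Then it does not meet $I_v$, so it stays in $\bar U_v$, and $Dy,Dy'\in N_v$. It enters $\Sigma_v$ over $L_v(1)$ or $L_v(2)$. So its length is at least $2(\ell_{k+1}-2\ell_{k+3})>\ell_{k+1}$, while $d_X(y,y')\le12\ell_{k+3}+C\lambda_k<\ell_{k+1}$ by \eqref{eq:upper}.

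Hence gluing does not change $d_X$, identifies no further points, and no geodesic makes an excursion from $X$. As a gluing of two compact length spaces, $M$ is compact and geodesic. It is smooth along $S_j$ because both sides are flat cylinders there. Finally, $D$ is $1$-Lipschitz on both pieces and well defined on $Z$.
\end{proof}

The tubes give the shortcut estimate
\begin{equation}\label{eq:short}
d(z,y)\le|Dz-Dy|+C\lambda_k\qquad\text{for }z\in L_v(4),\ y\in X,\ Dy\in N_v .
\end{equation}
Indeed, the segment from $Dz$ to $Dy$ crosses $L_v(2)$ at a point $a$. Choose $(a_j,b_j)$ within $\lambda_k$ of $(a,Dy)$. Go from $z$ to the mouth at $a_j$; no slit is in the way, and funnels add at most $C\lambda_k$. Then go down the tube and use \eqref{eq:upper}.

\begin{lem}\label{lem:ray}
Let $\gamma$ be a geodesic with $\gamma_0=x\in K$ and $\gamma_t\notin X$ for $t>0$.
\begin{enumerate}
\item For all small $t>0$ the point $\gamma_t$ lies in the flat part and $D\gamma_t\in R_x$.
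\item $\gamma$ cannot be prolonged as a geodesic backwards beyond $x$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Having finite length, $\gamma$ is a continuous path in $\bar U$ starting at $x$. Let $v$ and $w$ be the nodes of levels $k$ and $k+1$ on the branch of $x$. For large $k$ the path leaves $\bar U_v$, necessarily through $I_v$. The tubes and funnels of $v$ and the sets $\bar U_{w'}$ of all its children $w'$ are mapped by $D$ to the left of $L_v(3)$. So, before leaving $\bar U_v$, the path has a first point $z^4$ on $L_v(4)$ and a last earlier point $z^3$ on $L_v(3)$, and it is straight between them. Before $z^3$ it leaves $\bar U_w$ at a point $z^1\in I_w$, which is within $\lambda_k$ of $R_x$. By \eqref{eq:short},
\[
|x-Dz^1|+|Dz^1-Dz^3|+|Dz^3-Dz^4|\le d(x,z^4)\le|x-Dz^4|+C\lambda_k .
\]
Thus (R) applies. By uniqueness for the geodesic equation, from $z^3$ on $\gamma$ follows the lifted segment in (R) until one of them ends. Let $k\to\infty$. Then $z^3\to x$ and the angle with $R_x$ tends to zero, which proves (1).

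(2) Suppose there is a prolongation. By Lemma \ref{lem:convex} its new part either meets $X$ only in $x$ or begins with a non-trivial arc in $X$. In the first case the proof of (1) applies on both sides of $x$. For large $k$ both sides then pass through the point of $L_v(4)$ over $R_x$, which is impossible for a geodesic. In the second case, for large $k$ the arc contains a point $y$ with $|Dy-x|=\rho_k/2$. Then \eqref{eq:lower} and \eqref{eq:short} give
\[
|Dz^4-x|+\rho_k\le d(z^4,x)+d(x,y)=d(z^4,y)\le|Dz^4-x|+\frac{\rho_k}2+C\lambda_k,
\]
contradicting $C\lambda_k\le\rho_k/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The times at which a geodesic lies in $X$ form a closed interval. So by Lemma \ref{lem:ray}(2), a geodesic with $\gamma_t\in K$ for some $t\in(0,1)$ lies in $X$ near time $t$.

(a) Suppose two geodesics agree on a maximal interval $[0,t]$ with $0<t<1$. If $\gamma_t\notin K$, this contradicts uniqueness for the geodesic equation. If $\gamma_t\in K$, both lie in $X$ near time $t$, contradicting Proposition \ref{prop:base}.

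(b) Let $\mathcal C_1$ be the set of geodesics in $M\setminus K$ and $\mathcal C_2$ the set of those in $X$. Let $\mathcal C_3$ be the set of geodesics that start at some $x\in K$ and afterwards run in the flat part over $R_x$. By the above and Lemma \ref{lem:ray}(1), every geodesic is locally in $\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3$. The first two sets are tame by (T) and Proposition \ref{prop:base}. By Lemma \ref{lem:tame} it remains to treat $\mathcal C_3$.

Let $\sigma$ be $2$-optimal and concentrated on $\mathcal C_3$, and let $t\in(0,1)$. After a countable decomposition we may assume that, for a fixed $\epsilon>0$, all arcs $\gamma([t-\epsilon,t+\epsilon])$ lie in one ball on which $D$ is an isometry. By \eqref{eq:mather} the distinct points $D\gamma_{t\pm\epsilon}$ are then Lipschitz functions of $\gamma_t$. By \eqref{eq:line}, $\gamma_0\in K$ is a smooth function of these two points. So a null set of positions at time $t$ comes from a null set of starting points, and $\mathcal C_3$ is tame.

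(c) The function $\varphi(x)=x_1e^{x_2}$ has gradient $e^{x_2}(1,x_1)$, which points along $R_x$. For $x\in K$ the lifts of $R_x$ from the chords $L_v(3)$ on, with $v$ on the branch of $x$, fit together to a length-preserving lift starting at $x$. Fix a small $\epsilon>0$. For $x\in K'$ let $T_1(x)\notin X$ be the point of this lift over $x+\epsilon\nabla\varphi(x)$, and let $T_2(x)\in X$ be the point over $x+\frac\epsilon4\nabla\varphi(x)$. Put $\omega_1=1$ and $\omega_2=4$. For $x,x'\in K'$, Lemma \ref{lem:convex} and \eqref{eq:lower} give
\[
d(x',T_i(x))^2\ge\omega_i\Big|x'-x-\frac{\epsilon}{\omega_i}\nabla\varphi(x)\Big|^2 .
\]
Equality holds for $x'=x$; for $i=2$ this uses the definition of $K'$. By Taylor's formula, for small $\epsilon$ and $x'\ne x$,
\[
d(x',T_i(x))^2-d(x,T_i(x))^2\ge|x'-x|^2-2\epsilon\langle\nabla\varphi(x),x'-x\rangle>2\epsilon\big(\varphi(x)-\varphi(x')\big).
\]
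So $x$ is the only minimizer of $d(\cdot,T_i(x))^2+2\epsilon\varphi$ on $K'$. With $\mu_0=\m|_{K'}/\m(K')$ it follows that
\[
\tfrac12(\operatorname{id}\times T_1)_*\mu_0+\tfrac12(\operatorname{id}\times T_2)_*\mu_0
\]
is the only $2$-optimal coupling between $\mu_0$ and its second marginal $\mu_1$. It is not induced by a map because $T_1(x)\ne T_2(x)$. For small $\epsilon$ the maps $D\circ T_i$ are restrictions of diffeomorphisms, so $\mu_1\ll\m$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:base}}

\subsection*{Choice of the radii}
Let $\Lambda\ge1$ bound $\diam X$ for all choices of radii, and put $\tau_j=\bar r_j/(2\Lambda)$. Suppose $r_1,\dots,r_{j-1}$ are chosen. The surface $X_{j-1}$ embeds isometrically in a closed smooth surface: place the disc in a large flat torus and double along the mouths. So \eqref{eq:mather} holds in $X_{j-1}$ for all $t\in[\tau_j,1-\tau_j]$ with one factor $C_j\ge1$. Choose $0<\delta_j\le\bar r_j/2$ with $C_j^2\delta_j\le2^{-j}$.

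There is $\epsilon_j>0$ such that, whenever $\sum_{i\ge j}r_i\le\epsilon_j$, all monotone pairs in $X$ satisfy
\begin{equation}\label{eq:approx}
\max_sd_{j-1}(\gamma_s,\eta_s)\le C_j\,d_{j-1}(\gamma_t,\eta_t)+\delta_j,\qquad t\in[\tau_j,1-\tau_j].
\end{equation}
Otherwise take counterexamples with $\sum_{i\ge j}r_i\to0$ and project them to $X_{j-1}$. Since $0\le d_X-d_{j-1}\le C\sum_{i\ge j}r_i$, a subsequence converges to a monotone pair of geodesics in $X_{j-1}$ which violates the choice of $C_j$. Now take any $r_j\le2^{-j}\min\{\delta_j^3,\epsilon_1,\dots,\epsilon_j\}$ below the prescribed bound. Then \eqref{eq:approx} holds for every $j$.

\subsection*{Non-branching}
Two geodesics that agree on $[0,t]$ with $0<t<1$ form a monotone pair. Letting $j\to\infty$ in \eqref{eq:approx} shows that they are equal.

\subsection*{Geodesics that avoid the funnels}
Put $E_j=D^{-1}(\DD(b_j,\delta_j))\subset X$, and regard $F=X\setminus\bigcup_jE_j$ as a subset of the plane. Let $y,y'\in F$, and suppose the segment $[y,y']$ lies within Euclidean distance $\Delta$ of $F$. It can meet $\DD(b_j,r_j)$ only if $\delta_j\le2\Delta$, and then $r_j\le2^{3-j}\Delta^3$. Hence
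\begin{equation}\label{eq:cubic}
2|y-y'|\le d_X(y,y')\le2|y-y'|+C\Delta^3 .
\end{equation}

Consider a geodesic arc in $F$ from $y$ to $y'$ of Euclidean length $l$, so that $2l\le d_X(y,y')$. Let $\Delta\le l$ be the largest distance from a point of $[y,y']$ to the arc. The arc crosses the perpendicular to the segment at that point, so $l^2\ge|y-y'|^2+4\Delta^2$. Together with \eqref{eq:cubic} this gives $4\Delta^2\le Cl\Delta^3\le Cl^2\Delta^2$. For short arcs therefore $\Delta=0$ and $d_X(y,y')=2l=2|y-y'|$. So geodesics in $F$ are affinely parametrized segments.

Let $\gamma,\eta$ be a monotone pair in $F$ and $\Delta=\max\{|\gamma_0-\eta_0|,|\gamma_1-\eta_1|\}$. Applying \eqref{eq:cubic} to $[\gamma_0,\eta_1]$ and $[\eta_0,\gamma_1]$ turns monotonicity into $\langle\gamma_0-\eta_0,\gamma_1-\eta_1\rangle\ge-C\Delta^3$. Thus
\[
|\gamma_t-\eta_t|^2\ge\min\{t,1-t\}^2\Delta^2-C\Delta^3 .
\]
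Among pairwise monotone geodesics in $F$ that are sufficiently close to each other, $\gamma_0$ is therefore a Lipschitz function of $\gamma_t$. So the geodesics in $F$ form a tame set.

\subsection*{General geodesics}
Let $\sigma$ be a $2$-optimal dynamical coupling in $X$ with absolutely continuous initial measure. Divide $[\tau_j,1-\tau_j]$ into at most $2/\delta_j$ intervals of length at most $\delta_j$. If $\gamma,\eta\in\supp\sigma$ both meet $E_j$ during the same interval, then $d_{j-1}(\gamma_t,\eta_t)\le C\delta_j$ for $t$ in that interval. By \eqref{eq:approx}, $|D\gamma_0-D\eta_0|\le CC_j\delta_j$. So the geodesics in $\supp\sigma$ that meet $E_j$ during $[\tau_j,1-\tau_j]$ start in a set of measure at most $CC_j^2\delta_j\le C2^{-j}$. By the Borel--Cantelli lemma, $\sigma$-almost every geodesic does so for only finitely many $j$.

A geodesic that meets $E_j$ during $[0,\tau_j]$ has $D\gamma_0\in\DD(b_j,\bar r_j)$, which holds for at most one $j$. Since $\tau_j\to0$, for $\sigma$-almost every $\gamma$ each arc $\gamma([0,t'])$ with $t'<1$ meets only finitely many $E_j$. These sets are closed and miss $K$. Hence near each time $t<1$ such a geodesic lies in $F$ or in $X\setminus K$. By the previous step, (T) and Lemma \ref{lem:tame}, $(e_t)_*\sigma$ is absolutely continuous for all $t<1$. \qed

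\begin{thebibliography}{ACCMS21}

\bibitem[ACCMS21]{ACCMS} A.~Akdemir, F.~Cavalletti, A.~Colinet, R.~McCann and F.~Santarcangelo, \emph{Independence of synthetic curvature dimension conditions on transport distance exponent}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:2007.10980.

\bibitem[AR14]{AR} L.~Ambrosio and T.~Rajala, \emph{Slopes of Kantorovich potentials and existence of optimal transport maps in metric measure spaces}, Ann. Mat. Pura Appl. \textbf{193} (2014); arXiv:1111.5119.

\bibitem[Bre91]{Brenier} Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991).

\bibitem[Cab97]{Cabre} X.~Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{50} (1997).

\bibitem[CH15]{CH} F.~Cavalletti and M.~Huesmann, \emph{Existence and uniqueness of optimal transport maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015); arXiv:1301.1782.

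\bibitem[CM16]{CMrig} F.~Cavalletti and A.~Mondino, \emph{Measure rigidity of Ricci curvature lower bounds}, Adv. Math. \textbf{286} (2016); arXiv:1501.03338.

\bibitem[CM17]{CM} F.~Cavalletti and A.~Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. \textbf{19} (2017); arXiv:1609.00782.

\bibitem[Gig12]{Gigli} N.~Gigli, \emph{Optimal maps in non branching spaces with Ricci curvature bounded from below}, Geom. Funct. Anal. \textbf{22} (2012).

\bibitem[GRS16]{GRS} N.~Gigli, T.~Rajala and K.-T.~Sturm, \emph{Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. \textbf{26} (2016).

\bibitem[Hei01]{Heinonen} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem[Kel17]{Kell} M.~Kell, \emph{Transport maps, non-branching sets of geodesics and measure rigidity}, Adv. Math. \textbf{320} (2017); arXiv:1704.05422.

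\bibitem[LMS24]{LMS} S.~Li, M.~Magnabosco and T.~Schultz, \emph{Metric conditions that guarantee existence and uniqueness of optimal transport maps}, arXiv:2410.22567.

\bibitem[McC01]{McCann} R.~McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. \textbf{11} (2001).

\bibitem[RS14]{RS} T.~Rajala and K.-T.~Sturm, \emph{Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations \textbf{50} (2014); arXiv:1207.6754.

\bibitem[Sav07]{Savin} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007).

\bibitem[Str65]{Strassen} V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965).

\bibitem[Vil09]{Villani} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

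\end{thebibliography}
\end{document}
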